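\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}

\let\<\langle
\let\>\rangle
\def\oo#1{\mathrel{{}_{(#1)}}}
\def\so#1{\mathrel{*_{#1}}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ComConf}{ComConf}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Envelopes of Kac--Moody conformal algebras]
{A short proof of the standard basis theorem for the associative
envelopes of Kac--Moody conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov and Kozlov found a Gr\"obner--Shirshov basis for the universal
associative envelope of a Kac--Moody conformal algebra at locality $N=3$.
We give a proof of their theorem in which no composition has to be tested
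for confluence. The terminal words are separated by two explicit envelopes,
so that their independence follows from the classical
Poincar\'e--Birkhoff--Witt Theorem. As a corollary, the envelope of a current
Lie conformal algebra at $N=3$ is realized by currents over the enveloping
algebra of a Takiff Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

Lie conformal algebras \cite{Kac} encode the commutators of local fields.
The basic examples are the current algebra $\Cur\mathfrak g$ of a Lie algebra
$\mathfrak g$ and its central extension $K(\mathfrak g)$, the Kac--Moody
conformal algebra, in which the central element $e$ satisfies $\partial e=0$.
Roitman \cite{Ro1999,Ro2000} showed that a Lie conformal algebra has a universal
associative envelope once a bound $N$ on the locality of the generators is
chosen, and that the map into an envelope need not be injective.

Normal forms in these envelopes are usually found by means of standard
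(Gr\"obner--Shirshov) bases \cite{Berg,Bok}. The method was adapted to conformal
algebras in \cite{BFK}, and in \cite{Ko2020} it was reduced to rewriting in a
module over an ordinary associative algebra. In this setting, Kolesnikov and
Kozlov \cite{KK} obtained a standard basis for the envelope $U$ of
$K(\mathfrak g)$ at $N=3$ and deduced a Poincar\'e--Birkhoff--Witt (PBW)
Theorem for~$U$. Their result was later applied to Poisson algebras \cite{KP}.
The proof in \cite{KK} is a completion procedure. New rules are extracted from
compositions with the operators of right multiplication, and then the
compositions of the enlarged system have to be reduced to zero. Representative
cases of this calculation are written out, and the others are said to be similar.
(Throughout, we refer to the arXiv version of \cite{KK}.)

The purpose of this paper is to prove the same theorem, for every Lie algebra
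$\mathfrak g$ and every symmetric invariant form, without that calculation.
The new rules are obtained by applying $\partial$ and three left multiplications
to two quadratic relations. It then remains to see that the terminal words are
linearly independent, and we do this by mapping $U$ to two known algebras.

The first map handles all terminal words except~$e$. Let
$\mathfrak t=\mathfrak g\ltimes\mathfrak g'$ be the Takiff algebra
\cite{Tak}, where $\mathfrak g'$ is an abelian copy of the adjoint module.
The assignment $a\mapsto a-\partial a'$ defines a homomorphism
$U\to\Cur U(\mathfrak t)$, and the images of the terminal words are distinguished
by ordinary PBW monomials. This map is a universal form of the representation
$(a\oo\lambda f)=\{a,f\}+\lambda af$ on a Poisson algebra used in
\cite{KolIJAC,KK,KP}. A realization of free associative conformal algebras in a
similar spirit was given in \cite{Ko2003}.

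The second map shows that $e\ne0$ in~$U$. It is an associative conformal version
of the construction by Alekseev and \v Severa \cite{AS}, who obtain affine Lie
algebras from a central extension of the cone of $\mathfrak g$ by means of
derived brackets \cite{KS}. The corresponding derived product on a differential
associative algebra appears in \cite{Loday}. For finite-dimensional
$\mathfrak g$, the fact that $e\neq 0$ can also be deduced from Roitman's
embedding theorem for Lie conformal algebras with bounded locality function
\cite{Ro2005}. We give a direct argument instead.

No statement from \cite{KK} is used in the proof. Apart from the existence of
free associative conformal algebras, which is needed to define $U$, we rely only
on the PBW-Theorem for ordinary and for differential graded Lie algebras.

\section{Preliminaries in conformal algebras}\label{sec:Conf}

Let $\Bbbk$ be a field of characteristic zero, and let $H=\Bbbk[\partial]$.
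A conformal algebra \cite{Kac} is an $H$-module $C$ with a bilinear map
\[
C\times C\to C[\lambda],\qquad
(u\oo\lambda v)=\sum_{n\ge0}\frac{\lambda^n}{n!}(u\oo n v),
\]
which is sesqui-linear:
\[
(\partial u\oo\lambda v)=-\lambda(u\oo\lambda v),\qquad
(u\oo\lambda\partial v)=(\partial+\lambda)(u\oo\lambda v).
\]
In particular, if $\partial u=0$ then all products involving $u$ vanish.
The algebra $C$ is associative if
$(u\oo\lambda(v\oo\mu w))=((u\oo\lambda v)\oo{\lambda+\mu}w)$.
In this case the commutator
\[
[u\oo\lambda v]=(u\oo\lambda v)-(v\oo{-\partial-\lambda}u)
\]
makes $C$ a Lie conformal algebra, and $C$ is called commutative if the
commutator is zero. Associativity and sesqui-linearity imply
\begin{gather}
(u\oo\lambda(v\oo\mu w))-(v\oo\mu(u\oo\lambda w))
 =([u\oo\lambda v]\oo{\lambda+\mu}w),\label{eq:LL}\\
((u\oo\mu v)\oo{-\partial-\lambda}w)=(u\oo\mu(v\oo{-\partial-\lambda}w)).
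\label{eq:LR}
\end{gather}

For an ordinary algebra $A$, the current conformal algebra $\Cur A$ is the space
$A[\partial]$ of polynomials with the product
\[
(f\oo\lambda g)=f(-\lambda)\,g(\partial+\lambda).
\]
If $A$ is associative then so is $\Cur A$, and the commutator of $f$ and $g$ is
$[f(-\lambda),g(\partial+\lambda)]$.

From now on, $\mathfrak g$ is a Lie algebra of any dimension with a symmetric
invariant bilinear form $\<\cdot|\cdot\>$. The Kac--Moody conformal algebra is
$K(\mathfrak g)=\mathfrak g[\partial]\oplus\Bbbk e$, where
\begin{equation}\label{eq:KM}
\partial e=0,\qquad [a\oo\lambda b]=[a,b]+\lambda\<a|b\>e,
\qquad a,b\in\mathfrak g.
\end{equation}
Choose a well-ordered basis $X_1$ of $\mathfrak g$ and put $X=X_1\cup\{e\}$,
$e<X_1$.

Let $\Conf(X,3)$ be the free associative conformal algebra on $X$ subject to
$(x\oo n y)=0$ for $x,y\in X$, $n\ge3$ \cite{Ro1999}. The universal envelope
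\[
U=U(K(\mathfrak g);X,3)
\]
is the quotient of $\Conf(X,3)$ by the relations \eqref{eq:KM}. Thus a linear map
from $\mathfrak g\oplus\Bbbk e$ to an associative conformal algebra extends to a
homomorphism of $U$ whenever the images satisfy \eqref{eq:KM} and the
$\lambda$-products of the images of $\mathfrak g$ have degree at most $2$
in~$\lambda$.

\section{Gr\"obner--Shirshov bases and associative conformal envelopes}

\subsection{Rewriting systems for modules}
Following \cite{Ko2020,KK}, put
\[
B=\{\partial\}\cup\{L_n^a,R_n^a\mid a\in X_1,\ n\ge0\},
\]
and let $F$ be the free left $\Bbbk\<B\>$-module on $X$. Its basis consists of the
words $ux$, where $u\in B^*$, $x\in X$. The symbols $L_n^a$, $R_n^a$ are extended
to all $a\in\mathfrak g$ by linearity.

Rewriting rules are of two kinds. A rule $u\to f$ with $u\in B^*$,
$f\in\Bbbk\<B\>$ replaces a subword, and a rule $ux\to f$ with $f\in F$ replaces
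the ending of a word. A word is terminal if no rule applies to it. A terminal form
of $f\in F$ is a combination of terminal words obtained from $f$ by rewriting.
Given a $\Bbbk\<B\>$-module $M$ generated by $X$, we say that a rule holds in $M$
if its two sides are equal as operators on $M$ or as elements of $M$, respectively.

\begin{definition}
A set of rules is a Gr\"obner--Shirshov basis of $M$ if the rules are defining
relations of $M$, every chain of rewritings is finite, and every element of $F$
has only one terminal form.
\end{definition}

We will use the following elementary part of the Diamond Lemma \cite{Berg,Bok}.

\begin{proposition}\label{prop:criterion}
Suppose that a set of rules holds in $M$, every chain of rewritings is finite,
and the terminal words are linearly independent in $M$. Then the rules form a
Gr\"obner--Shirshov basis of $M$, and the terminal words form a linear basis of~$M$.
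\end{proposition}

\begin{proof}
Rewriting does not change the image of $f\in F$ in $M$. Hence the terminal words
span $M$, and any two terminal forms of $f$ coincide. If $f$ maps to zero then its
terminal form is zero, so $f=0$ is a consequence of the rules.
\end{proof}

Order $B$ by
\[
L_0<L_1<\partial<L_2<L_3<\dots<R_0<R_1<\dots,
\]
breaking ties by the superscript. Compare the words $ux$ first by $u$ in the
deg-lex order and then by $x$. This is a well-order compatible with substitution.
In every rule below, all words on the right are smaller than the word on the left,
so every chain of rewritings is finite.

\subsection{The universal envelope as a module}
The algebra $\Bbbk\<B\>$ acts on $U$ by
\[
(a\oo\lambda u)=\sum_{n\ge0}\frac{\lambda^n}{n!}L_n^au,\qquad
(u\oo{-\partial-\lambda}a)=\sum_{n\ge0}\frac{\lambda^n}{n!}R_n^au.
\]
By associativity, $U$ is spanned over $H$ by right-normed products of generators.
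Since $e$ annihilates $U$, this module is generated by~$X$.

The initial rules of \cite{KK} are as follows, with $a,b\in X_1$ and $n,m\ge0$:
\begin{equation}\label{eq:A}
\begin{gathered}
\partial L_0^a\to L_0^a\partial,\qquad \partial L_1^a\to L_1^a\partial-L_0^a,\\
L_n^a\partial\to\partial L_n^a+nL_{n-1}^a\quad(n\ge2),\\
R_n^a\partial\to\partial R_n^a+nR_{n-1}^a,\qquad R_m^aL_n^b\to L_n^bR_m^a,\\
L_n^aL_m^b\to L_m^bL_n^a+L_{n+m}^{[a,b]}\quad(L_n^a>L_m^b);
\end{gathered}
\end{equation}
\begin{equation}\label{eq:B}
\begin{gathered}
\partial e\to0,\qquad L_n^ae\to0,\qquad R_n^ae\to0,\\
L_n^ab\to0,\qquad R_n^ab\to0\quad(n\ge3),\\
R_2^ab\to L_2^ab,\quad R_1^ab\to L_1^ab-\<a|b\>e,\quad R_0^ab\to L_0^ab-[a,b];
\end{gathered}
\end{equation}
\begin{equation}\label{eq:C}
\begin{gathered}
L_2^ab\to L_2^ba\quad(a>b),\\
\partial L_2^ab\to L_1^ab+L_1^ba-\<a|b\>e,\\
L_1^a\partial b\to L_1^b\partial a+3L_0^ab-3L_0^ba-2[a,b]\quad(a>b).
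\end{gathered}
\end{equation}
We have written out the rules for $e$, which are implicit in the list of \cite{KK},
and corrected two evident misprints (in the rules for $L_n^a\partial$ and
$R_n^ab$) in agreement with \cite{KP}.

\begin{proposition}\label{prop:initial}
The rules \eqref{eq:A}--\eqref{eq:C} hold in $U$.
\end{proposition}

\begin{proof}
The rules \eqref{eq:A} express sesqui-linearity, \eqref{eq:LR}, and \eqref{eq:LL},
since $e$ annihilates $U$. The rules \eqref{eq:B} restate locality and
\eqref{eq:KM}. The commutator relation in \eqref{eq:KM} may also be written as
\begin{multline*}
L_0^ab+\lambda L_1^ab+\tfrac12\lambda^2L_2^ab
-L_0^ba+(\partial+\lambda)L_1^ba-\tfrac12(\partial+\lambda)^2L_2^ba\\
=[a,b]+\lambda\<a|b\>e.
\end{multline*}
The coefficients of $\lambda^2$ and $\lambda$ give the first two rules in
\eqref{eq:C}. By the second of them, the constant term becomes
\[
\partial(L_1^ab-L_1^ba)=2(L_0^ab-L_0^ba-[a,b]).
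\]
This is the third rule, because $\partial L_1^a=L_1^a\partial-L_0^a$.
\end{proof}

\subsection{Two envelopes of a Kac--Moody conformal algebra}
Let $\mathfrak t=\mathfrak g\oplus\mathfrak g'$ be the Lie algebra containing
$\mathfrak g$ as a subalgebra, in which $\mathfrak g'=\{a'\mid a\in\mathfrak g\}$
is a copy of the space $\mathfrak g$ and
\[
[a,b']=[a',b]=[a,b]',\qquad [a',b']=0.
\]
Denote by $U(\mathfrak t)$ its ordinary universal enveloping algebra.

\begin{proposition}\label{prop:Takiff}
There is a homomorphism $\varphi:U\to\Cur U(\mathfrak t)$ such that
$\varphi(e)=0$ and $\varphi(a)=a-\partial a'$ for $a\in\mathfrak g$.
For $a,b\in\mathfrak g$ and $u\in U$, it satisfies
\begin{equation}\label{eq:action}
\begin{gathered}
\varphi(L_0^au)=a\varphi(u),\qquad
\varphi(L_1^au)=a'\varphi(u)+a\frac{d\varphi(u)}{d\partial},\\
\varphi(L_2^ab)=-2a'b'.
\end{gathered}
\end{equation}
\end{proposition}

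\begin{proof}
For $g\in U(\mathfrak t)[\partial]$ we have
$(\varphi(a)\oo\lambda g)=(a+\lambda a')\,g(\partial+\lambda)$.
Hence $(\varphi(a)\oo\lambda\varphi(b))$ has degree at most $2$ in $\lambda$, and
\[
[\varphi(a)\oo\lambda\varphi(b)]=[a+\lambda a',\,b-(\partial+\lambda)b']
=[a,b]-\partial[a,b]'=\varphi([a,b]).
\]
So $\varphi$ exists. Expanding $(a+\lambda a')\,g(\partial+\lambda)$ in powers of
$\lambda$ gives \eqref{eq:action}.
\end{proof}

The second envelope detects the central element. We need the PBW-Theorem in the
following form \cite[Appendix~B, Theorem~2.3]{Quillen}: for a differential graded
Lie algebra $\mathfrak l$ over a field of characteristic zero, the symmetrization
map $S(\mathfrak l)\to U(\mathfrak l)$ is an isomorphism of complexes. The
differential preserves each symmetric power $S^k(\mathfrak l)$, so $\mathfrak l$
is a direct summand of the complex $U(\mathfrak l)$.

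\begin{proposition}\label{prop:center}
The element $e$ is nonzero in $U$.
\end{proposition}

\begin{proof}
As in \cite{AS}, let
$\mathfrak l=\mathfrak g\oplus\bar{\mathfrak g}\oplus\Bbbk\kappa$, with summands of
degrees $0,1,2$, where $\bar{\mathfrak g}$ is a copy of the space $\mathfrak g$.
Extend the bracket of $\mathfrak g$ by making $\kappa$ central, and set
\[
[a,\bar b]=\overline{[a,b]},\qquad [\bar a,\bar b]=\<a|b\>\kappa,\qquad
d\bar a=a,\qquad da=d\kappa=0.
\]
This is a differential graded Lie algebra: the Jacobi identity for
$a,\bar b,\bar c$ is the invariance of the form, and
$[d\bar a,\bar b]-[\bar a,d\bar b]=0$. Put $W=U(\mathfrak l)$.
Since $\kappa\notin d\mathfrak l$ and $\mathfrak l$ is a direct summand of the
complex $W$, we have
\begin{equation}\label{eq:kappa}
\kappa\notin dW.
\end{equation}

Adjoin to $W$ an element $\theta$ of degree $-1$ with $\theta^2=0$, $d\theta=0$,
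and $w\theta=(-1)^{|w|}\theta w$ for homogeneous $w\in W$. The associative
conformal algebra $Z=\Cur(W\oplus\theta W)$ is graded, with $\partial$ of degree
zero. The $H$-linear operator
\[
Dz=dz-\partial\theta z
\]
has degree $-1$, and $D^2=0$ since $d(\theta z)=-\theta\,dz$. Moreover,
\[
D(u\oo\lambda v)=(Du\oo\lambda v)+(-1)^{|u|}(u\oo\lambda Dv).
\]
Indeed, this holds for $d$, and for the operator $\partial\theta$ it amounts to
$\partial=-\lambda+(\partial+\lambda)$. In particular,
\begin{equation}\label{eq:DD}
D(Du\oo\lambda v)=(Du\oo\lambda Dv).
\end{equation}

Define a product on the component $Z_1$ of degree one by
$u\so\lambda v=(Du\oo\lambda v)$. It is associative, because by \eqref{eq:DD}
both $(u\so\lambda v)\so{\lambda+\mu}w$ and $u\so\lambda(v\so\mu w)$ are equal to
$(Du\oo\lambda(Dv\oo\mu w))$. The $H$-submodule $DZ_2$ is a right ideal since
$D^2=0$, and a left ideal by \eqref{eq:DD}. Thus $E=Z_1/DZ_2$ is an associative
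conformal algebra.

We claim that $a\mapsto\bar a$, $e\mapsto\theta\kappa$ defines a homomorphism
$U\to E$. First, $\partial\theta\kappa=-D\kappa$ is zero in $E$. Next,
\[
\bar a\so\lambda\bar b=a\bar b+\lambda\theta\bar a\bar b,
\]
so the locality condition holds. Finally,
$D(\bar b\bar a)=b\bar a-\bar ba-\partial\theta\bar b\bar a$ is zero in $E$, and
therefore
\[
\bar b\so{-\partial-\lambda}\bar a
=b\bar a-(\partial+\lambda)\theta\bar b\bar a
=\bar ba-\lambda\theta\bar b\bar a.
\]
The difference of the last two displayed expressions is
$\overline{[a,b]}+\lambda\<a|b\>\theta\kappa$, as \eqref{eq:KM} requires.

If $\theta\kappa$ were zero in $E$ then for some $f,g\in W[\partial]$ we would have
\[
\theta\kappa=D(f+\theta g)=df-\theta(dg+\partial f).
\]
Then $\kappa=-dg-\partial f$, and setting $\partial=0$ contradicts \eqref{eq:kappa}.
\end{proof}

\section{The standard basis and the Poincar\'e--Birkhoff--Witt Theorem at $N=3$}

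We can now prove the main theorem of \cite{KK}. Below, $\sum_{\circlearrowleft}$
denotes the sum over the three cyclic permutations of $a,b,c$.

\begin{theorem}\label{thm:GSB}
A Gr\"obner--Shirshov basis of $U=U(K(\mathfrak g);X,3)$ is formed by the rules
\eqref{eq:A}--\eqref{eq:C} and the following rules, where $a,b,c\in X_1$:
\begin{multline}\label{eq:Ds}
L_1^a\partial^sb\to L_1^b\partial^sa-(s+2)L_0^b\partial^{s-1}a
+(s+2)L_0^a\partial^{s-1}b\\
-2\partial^{s-1}[a,b],\quad s\ge2,\ a>b,
\end{multline}
\begin{gather}
L_2^aL_2^bc\to0,\label{eq:22}\\
L_1^aL_2^bc\to L_1^bL_2^ca,\quad b\le c<a,\label{eq:12}\\
L_1^aL_2^bc\to L_1^bL_2^ac,\quad b<a\le c,\label{eq:12'}
\end{gather}
\begin{multline}\label{eq:11}
L_1^aL_1^bc\to L_1^aL_1^cb+L_0^bL_2^ac-L_0^cL_2^ab\\
+L_2^a[c,b]+L_2^b[c,a]+L_2^c[a,b],\quad a\le c<b,
\end{multline}
\begin{multline}\label{eq:11'}
L_1^aL_1^bc\to L_1^cL_1^ab+L_0^bL_2^ca-L_0^cL_2^ab\\
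+L_2^c[a,b]+L_2^a[c,b],\quad c<a\le b,
\end{multline}
\begin{multline}\label{eq:01}
L_0^aL_1^bc\to L_0^aL_1^cb+L_0^bL_1^ac+L_0^cL_1^ba-L_0^bL_1^ca-L_0^cL_1^ab\\
+\sum_{\circlearrowleft}\bigl(L_1^{[a,b]}c-L_1^a[b,c]\bigr)+\<a|[b,c]\>e,
\quad c<b<a.
\end{multline}
The rules \eqref{eq:Ds}--\eqref{eq:01} are consequences of
\eqref{eq:A}--\eqref{eq:C}.
\end{theorem}

\begin{proof}
We derive the new rules, list the terminal words, and show that these words are
linearly independent. Proposition~\ref{prop:criterion} then gives the theorem.

\smallskip
\emph{Step 1. The new rules.}
We work in any module in which \eqref{eq:A}--\eqref{eq:C} hold. By
Proposition~\ref{prop:initial}, $U$ is such a module. Linearity and skew-symmetry
remove the order restrictions from the initial rules. So for all
$a,b,c\in\mathfrak g$ we have $[L_n^a,\partial]=nL_{n-1}^a$,
$[L_n^a,L_m^b]=L_{n+m}^{[a,b]}$, $L_2^bc=L_2^cb$, and
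\begin{gather}
\partial L_2^bc=L_1^bc+L_1^cb-\<b|c\>e,\label{eq:P}\\
L_1^b\partial c-L_1^c\partial b=3L_0^bc-3L_0^cb-2[b,c].\label{eq:Q}
\end{gather}
If $n+m\ge3$ then $L_{n+m}^{[a,b]}c=0$, whence $L_n^aL_m^bc=L_m^bL_n^ac$.
In particular, $L_3^aL_m^bc=0$.

Applying $\partial^{s-1}$ to \eqref{eq:Q} gives \eqref{eq:Ds}, since
$\partial^{s-1}L_1^b=L_1^b\partial^{s-1}-(s-1)L_0^b\partial^{s-2}$.

Applying $L_3^a$ to \eqref{eq:P} gives $3L_2^aL_2^bc=0$, which is \eqref{eq:22}.

Applying $L_2^a$ to \eqref{eq:P} now gives
$2L_1^aL_2^bc=L_1^bL_2^ac+L_1^cL_2^ab$, that is,
\[
3L_1^aL_2^bc=\sum_{\circlearrowleft}L_1^aL_2^bc.
\]
Hence $L_1^aL_2^bc$ is symmetric in $a,b,c$. This proves \eqref{eq:12} and
\eqref{eq:12'}.

Applying $L_1^b$ to \eqref{eq:P}, written for the pair $a,c$, gives
\[
\partial L_1^bL_2^ac=L_1^bL_1^ac+L_1^bL_1^ca-L_0^bL_2^ac.
\]
The left-hand side is symmetric in $b$ and $c$. Interchanging these letters and
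subtracting, we get
\[
L_1^bL_1^ac=L_1^cL_1^ab+L_0^bL_2^ac-L_0^cL_2^ab+L_2^a[c,b].
\]
The substitution $L_1^bL_1^ac=L_1^aL_1^bc-L_2^c[a,b]$ turns this into
\eqref{eq:11'}. The further substitution $L_1^cL_1^ab=L_1^aL_1^cb+L_2^b[c,a]$
gives \eqref{eq:11}.

Finally, apply $L_1^a$ to \eqref{eq:Q} and sum cyclically. Put
\[
P=\sum_{\circlearrowleft}L_1^{[a,b]}c,\qquad
Q=\sum_{\circlearrowleft}L_1^a[b,c],\qquad
\Theta=\sum_{\circlearrowleft}L_0^a(L_1^bc-L_1^cb).
\]
By \eqref{eq:P} and the invariance of the form, the left-hand side becomes
\[
\sum_{\circlearrowleft}L_2^{[a,b]}\partial c
=\sum_{\circlearrowleft}\partial L_2^{[a,b]}c+2P
=3P+Q-3\<a|[b,c]\>e.
\]
Since $L_1^aL_0^b=L_0^bL_1^a+L_1^{[a,b]}$, the right-hand side becomes
$-3\Theta+6P-2Q$. Therefore $\Theta=P-Q+\<a|[b,c]\>e$, which is \eqref{eq:01}.

\smallskip
\emph{Step 2. The terminal words.}
The only terminal word ending in $e$ is $e$ itself. Let $uz$ be terminal,
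$z\in X_1$. The rules \eqref{eq:A} rewrite every decreasing pair of adjacent
letters unless both are $R$'s. So if $u$ contained an $R$, it would end in an $R$,
which \eqref{eq:B} forbids. Hence $u$ is a nondecreasing word in $\partial$ and the
$L_n$, and $n\le2$ by \eqref{eq:B}. Write
\[
L_0^{\mathbf x}=L_0^{x_1}\cdots L_0^{x_n},\qquad
L_1^{\mathbf y}=L_1^{y_1}\cdots L_1^{y_m},
\]
where $x_1\le\dots\le x_n$ and $y_1\le\dots\le y_m$ are in $X_1$, $n,m\ge0$.

If $u$ contains an $L_2$ then, by \eqref{eq:22} and \eqref{eq:C}, it contains just
one $L_2$ and no $\partial$. So $uz=L_0^{\mathbf x}L_1^{\mathbf y}L_2^yz$, and
\eqref{eq:C}, \eqref{eq:12}, \eqref{eq:12'} force $y_m\le y\le z$. Otherwise
$uz=L_0^{\mathbf x}L_1^{\mathbf y}\partial^sz$. The case $y_m>z$ is excluded for
$s\ge1$ by \eqref{eq:C} and \eqref{eq:Ds}, and for $s=0$, $m\ge2$ by \eqref{eq:11}
and \eqref{eq:11'}. For $s=0$, $m=1$ it is restricted only by \eqref{eq:01}.
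Thus the terminal words are $e$ and
\[
\begin{array}{rll}
\mathrm{(I)} & L_0^{\mathbf x}L_1^{\mathbf y}\partial^sz, & y_m\le z,\ s\ge0,\\[3pt]
\mathrm{(II)} & L_0^{\mathbf x}L_1^{\mathbf y}L_2^yz, & y_m\le y\le z,\\[3pt]
\mathrm{(III)} & L_0^{\mathbf x}L_1^yz, & x_n\le y,\ z<y.
\end{array}
\]
Conditions on $x_n$ or $y_m$ are void when $n=0$ or $m=0$, respectively.

\smallskip
\emph{Step 3. Linear independence.}
We have $\varphi(e)=0$, and $e\ne0$ by Proposition~\ref{prop:center}. So it is
enough to show that the words (I)--(III) have linearly independent images
under~$\varphi$. From each word (III) subtract the word $L_0^{\mathbf x}L_1^zy$,
which is of type (I). This change does not affect linear independence.

By the PBW-Theorem, the monomials
$\mathbf x\mathbf y'=x_1\cdots x_n\,y_1'\cdots y_m'$ form a basis of
$U(\mathfrak t)$. The formulas \eqref{eq:action} give
\begin{align*}
\varphi(L_0^{\mathbf x}L_1^{\mathbf y}\partial^sz)
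 &=-\partial^{s+1}\,\mathbf x\mathbf y'z'+\text{lower powers of }\partial,\\
\varphi(L_0^{\mathbf x}L_1^{\mathbf y}L_2^yz)
 &=-2\,\mathbf x\mathbf y'y'z',\\
\varphi\bigl(L_0^{\mathbf x}(L_1^yz-L_1^zy)\bigr)
 &=2\,\mathbf x\,(zy'-yz'+[y,z]').
\end{align*}
For the last line, use $\varphi(L_1^yz)=y'z-yz'-\partial y'z'$.

Suppose there is a nontrivial linear relation among these images. If words (I)
occur in it, take those with the largest $s$. The coefficient of $\partial^{s+1}$
is then a nontrivial combination of distinct basis monomials, which is impossible.

The images of the words (II) are nonzero multiples of distinct basis monomials with
at least two primed letters. The images of type (III) involve only monomials with
one primed letter. So the words (II) do not occur either.

Among the remaining terms, take those with the largest $n$ and look at the basis
monomials of length $n+2$. Each term contributes two of them: $\mathbf xzy'$, with
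its unprimed letters sorted, and $\mathbf xyz'$. In the first, the primed letter
$y$ is greater than or equal to every unprimed letter. In the second, the primed
letter $z$ is smaller than the last unprimed letter $y$. Hence a monomial of the
second kind never equals one of the first kind. It also determines $\mathbf x$,
$y$, $z$, so it cannot cancel. This contradiction completes the proof.
\end{proof}

Step 3 shows that $\ker\varphi=\Bbbk e$. Since $U/\Bbbk e$ is the universal
envelope of $\Cur\mathfrak g$, we obtain an explicit model of that envelope.

\begin{corollary}\label{cor:model}
The algebra $U(\Cur\mathfrak g;X_1,3)$ is isomorphic to the conformal subalgebra
of $\Cur U(\mathfrak t)$ generated by the elements $a-\partial a'$,
$a\in\mathfrak g$. The words \textup{(I)--(III)} form its linear basis.
\end{corollary}

If $\mathfrak g$ is abelian then $U(\mathfrak t)$ is the polynomial algebra
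$\Bbbk[X_1\cup X_1']$, so this subalgebra is commutative. By its universal property
it is the free commutative conformal algebra $\ComConf(X_1,3)$ of locality~$3$.
This recovers the basis of $\ComConf(X_1,3)$ found in \cite{KK}.

The conformal PBW-Theorem of \cite{KK} follows as well. Filter $U$ by the degree
in $X$, that is, by the number of letters other than $\partial$ in a word.

\begin{corollary}\label{cor:PBW}
$\gr U\simeq\ComConf(X_1,3)\oplus\Bbbk e$.
\end{corollary}

\begin{proof}
No rule raises the degree, so the terminal words give a basis of $\gr U$.
Let $U^0$ be the envelope built from the space $\mathfrak g$ with zero bracket and
zero form. The generators of $\gr U$ satisfy the defining relations of $U^0$. The
resulting homomorphism $U^0\to\gr U$ sends each terminal word to the same word, so
it is an isomorphism. No rule for $U^0$ produces $e$, so the words (I)--(III) span
a subalgebra of $U^0$ complementary to $\Bbbk e$. By Corollary~\ref{cor:model},
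this subalgebra is $\ComConf(X_1,3)$.
\end{proof}

\end{document}
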